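\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Density of wild initial data: a short proof]{A short proof of the density of wild initial data for the Euler equations below the Onsager exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
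Daneri, Runa and Sz\'ekelyhidi proved that, for each $\beta<1/3$, an $L^2$-dense set of
$C^\beta$ initial data for the incompressible Euler equations on the three-dimensional torus
admits infinitely many admissible $C^\beta$ solutions. We give a short, self-contained proof.
A single convex integration scheme, in which no energy profile is prescribed, produces a compact
family of solutions. The initial datum is then found by maximizing the kinetic energy over this
family and over time.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and consider the initial value problem for the incompressible Euler equations
\begin{equation}\label{e:euler}
\left\{\begin{aligned}
\partial_tv+\dv(v\otimes v)+\nabla p&=0&&\text{in }\T\times(0,T),\\
\dv v&=0&&\text{in }\T\times(0,T),\\
v(\cdot,0)&=v_0&&\text{in }\T.
\end{aligned}\right.
\end{equation}
By a \emph{$C^\beta$ solution} we mean a continuous distributional solution $v$ on
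$\T\times[0,T]$ such that $v(\cdot,t)$ is bounded in $C^\beta(\T)$ uniformly in $t$.
It is \emph{admissible} if
\begin{equation}\label{e:adm}
\int_{\T}|v(x,t)|^2\,dx\le\int_{\T}|v_0(x)|^2\,dx\qquad\text{for every }t\in[0,T].
\end{equation}
As long as a classical solution exists, it is the only admissible one \cite{BDS}. For rough data
admissibility need not select a solution, even at H\"older exponents arbitrarily close to
Onsager's threshold $1/3$ for the conservation of energy \cite{CET,Ise,BDSV}.

\begin{definition}
A divergence-free field $v_0\in C^\beta(\T;\R^3)$ is a \emph{wild initial datum in $C^\beta$} if
\eqref{e:euler} has infinitely many admissible $C^\beta$ solutions on $\T\times[0,T]$.
\end{definition}

The purpose of this paper is to give a simple proof of the following result, whose first
assertion is the main theorem of Daneri, Runa and Sz\'ekelyhidi \cite[Theorem 1.1]{DRS}.

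\begin{theorem}\label{t:main}
Let $0<\beta<1/3$ and $T>0$. Every divergence-free field in $L^2(\T;\R^3)$ is an $L^2$ limit of
wild initial data in $C^\beta$. These data can be chosen so that, for every $\tau\in(0,T]$, each of
them has continuum many admissible $C^\beta$ solutions on $[0,T]$ whose restrictions to $[0,\tau]$
are pairwise distinct.
\end{theorem}

For bounded solutions, wild data were discovered by De Lellis and Sz\'ekelyhidi \cite{DS10} and
shown to be dense by Sz\'ekelyhidi and Wiedemann \cite{SzW}. H\"older continuous examples are due to
Daneri \cite{Dan}, and density for $\beta<1/5$ to Daneri and Sz\'ekelyhidi \cite{DanSz}. Isett
\cite{Ise2} obtained a density theorem under the local energy inequality for $\beta<1/15$. The
recent existence results \cite{CZZ,DW} for admissible solutions with prescribed data concern
solutions in the energy class.

The proofs in \cite{Dan,DanSz,DRS} run convex integration twice. The first iteration builds an
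``adapted'' subsolution, whose Reynolds stress vanishes at $t=0$ at a rate tied to the blow-up of
its derivatives. The second turns it into solutions without changing the datum. In \cite{DRS} both
iterations require a time-localized form of the scheme of Buckmaster, De Lellis, Sz\'ekelyhidi and
Vicol \cite{BDSV}, and they must track the energy gap and its time derivative at each stage.

The present proof has one iteration and no adapted subsolutions. It rests on two observations.

\begin{itemize}
\item \emph{Admissibility can be arranged afterwards.} Condition \eqref{e:adm} only says that the
energy is largest at the initial time. We construct a compact family of solutions by choosing the
sign of the perturbation freely on each time interval of each stage. We then maximize the energy
over the whole family and over time, and take the maximizing state as the datum. Changing signs
after the maximizing time gives other solutions with this datum, and maximality makes all of them
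admissible.

\item \emph{With no energy profile to follow, the scheme itself becomes short.} We induct on two
norms only, and the error need not be symmetric or trace-free. The gluing step needs one stability
estimate, at the lowest order, because we mollify only the initial values of the exact solutions
to be glued. In the perturbation step each error is the divergence of an explicit small matrix, so
no Fourier expansion or stationary phase is needed.
\end{itemize}

No convex integration result is used as a black box. We quote only classical estimates in H\"older
spaces and the local existence of smooth solutions. The method of \cite{DRS} also prescribes the
energy of the solutions as a function of time. That is not part of Theorem \ref{t:main}, and our
argument does not give it.

The main tools are due to others. Convex integration for continuous Euler flows originates in
\cite{DS13}, following Nash \cite{Nash}. Mikado flows, and their use to absorb the stress of a strict
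subsolution, come from \cite{DanSz}. Gluing of exact solutions was invented by Isett \cite{Ise}, who
also uses potentials for Mikado flows. Our gluing and perturbation steps are streamlined versions
of those in \cite{BDSV}. Cantor families of solutions with a common datum, indexed by choices made
along the iteration, appear in \cite{Ise2}. The value of a convex integration solution at a
well-chosen small time is used as a datum for bounded compressible flows in \cite{CVY}.
Subsolutions are obtained by mollifying approximate solutions, or their limits, in
\cite{SzW,DanSz,DW}.

Section \ref{s:prel} collects notation and tools. In Section \ref{s:main} we state two propositions
and deduce Theorem \ref{t:main} from them. The first is proved in Section \ref{s:sub}. The second is
proved in Section \ref{s:iter}, using the gluing step of Section \ref{s:glue} and the perturbation
step of Section \ref{s:pert}.

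\section{Preliminary results}\label{s:prel}

\subsection{Notation and classical estimates}
We give $\T=\R^3/(2\pi\Z)^3$ the Lebesgue measure of total mass one, and $\int$ means integration
over $\T$. Our conventions are
\[
(\nabla F)_{ij}=\partial_jF_i,\qquad(\dv M)_i=\sum_j\partial_jM_{ij},\qquad (F\otimes G)_{ij}=F_iG_j,
\]
so that $\dv(F\otimes G)=G\cdot\nabla F$ when $\dv G=0$. We write $\Delta^{-1}f$ for the mean-zero
solution of $\Delta u=f-\int f$.

We denote by $\|\cdot\|_r$ the norm of $C^r(\T)$. For time-dependent fields it includes the supremum
over the time interval under consideration, unless we say that the time is fixed. The exponent
$\alpha\in(0,1)$ will be chosen in Section \ref{s:iter}, and $N\ge0$ is an integer. Constants
implicit in $\lesssim$ depend only on the H\"older exponents involved, unless stated otherwise.

Fix an even, nonnegative $\phi\in C_c^\infty(\R^3)$ with unit integral and put
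$\phi_\ell=\ell^{-3}\phi(\cdot/\ell)$ for $0<\ell\le1$. We use the standard product, interpolation,
mollification and Schauder estimates (see e.g.\ \cite{GT}):
\begin{gather}
\|fg\|_{N+\alpha}\lesssim\sum_{n=0}^N\|f\|_{n+\alpha}\|g\|_{N-n+\alpha},\label{e:prod}\\
\|f\|_{1+\alpha}^2\lesssim\|f\|_\alpha\|f\|_{2+\alpha},\qquad
\|f\|_r\lesssim\|f\|_0^{1-r}\|f\|_1^r\quad(0<r<1),\label{e:interp}\\
\|f*\phi_\ell\|_{N+1+\alpha}\lesssim\ell^{-N}\|f\|_{1+\alpha},\qquad
\|f-f*\phi_\ell\|_\alpha\lesssim\ell^2\|f\|_{2+\alpha},\label{e:moll}\\
\|\Delta^{-1}f\|_{N+2+\alpha}\lesssim\|f\|_{N+\alpha}.\label{e:schauder}
\end{gather}
In particular $\nabla\Delta^{-1}\dv$ and $\Delta^{-1}\dv\dv$ are bounded on $C^\alpha$. By
\eqref{e:prod} and the chain rule, the set of bounds $\|f\|_{N+\alpha}\lesssim\ell^{-N}$, $N=0,1,2$,
is preserved under products and under composition with a fixed smooth function.

If $v$ is smooth on $\T\times I$ and $|I|\,\|v\|_1\le K$, then its flow is bi-Lipschitz with constant
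depending only on $K$. Integrating along trajectories gives, for $t_0,t\in I$,
\begin{equation}\label{e:transport}
\|f(t)\|_\alpha\le C(K)\Big(\|f(t_0)\|_\alpha
+\Big|\int_{t_0}^t\|(\partial_t+v\cdot\nabla)f(s)\|_\alpha\,ds\Big|\Big).
\end{equation}
Finally, we need the classical local theory; see \cite[Chapter 4]{MB}, or
\cite[Proposition 3.1]{BDSV} for this formulation.

\begin{proposition}\label{p:local}
There is $c=c(\alpha)\in(0,1]$ with the following property. If $u_0$ is smooth and divergence-free
and $\|u_0\|_{1+\alpha}\le V$, then the Euler equations have a unique smooth solution $u$ on
$\T\times[-c/V,c/V]$ with $u(0)=u_0$, and $\|u\|_{N+1+\alpha}\lesssim\|u_0\|_{N+1+\alpha}$ for all
$N\ge0$.
\end{proposition}

\subsection{Three identities}
For vector fields $A$ and $F$, let $A\times\nabla F$ be the matrix whose $i$-th row is
$A\times\nabla F_i$. Since $\dv(A\times\nabla f)=\curl A\cdot\nabla f$ for scalar $f$,
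\begin{equation}\label{e:id1}
(\curl A)\cdot\nabla F=\dv(A\times\nabla F).
\end{equation}
The case $F(x)=x$ reads $\curl A=\dv(A\times\Id)$. Next, let $\dv v=0$ and
$D_t=\partial_t+v\cdot\nabla$. Taking the curl of
$v\cdot\nabla A+(\nabla v)^TA=\nabla(v\cdot A)-v\times\curl A$ gives
\begin{equation}\label{e:id2}
\curl\big(D_tA+(\nabla v)^TA\big)=D_t\curl A-(\curl A)\cdot\nabla v.
\end{equation}
Lastly, if $\det\nabla\Phi=1$, then $\nabla\Phi_j\times\nabla\Phi_k=(\nabla\Phi)^{-1}(e_j\times e_k)$,
and therefore
\begin{equation}\label{e:id3}
\curl\big((\nabla\Phi)^TU(\Phi)\big)=(\nabla\Phi)^{-1}(\curl U)(\Phi).
\end{equation}

\subsection{Mikado flows}
The next lemma is the construction of \cite{DanSz}, whose algebraic part goes back to \cite{Nash}.
We include its proof.

\begin{lemma}\label{l:mikado}
Let $\mathcal N$ be a compact set of symmetric positive definite $3\times3$ matrices. There are
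finitely many vectors $k_j\in\Z^3\setminus\{0\}$, not necessarily distinct, smooth functions
$\Gamma_j$ on the space of symmetric matrices, and functions $\psi_j\in C^\infty(\T)$ with pairwise
disjoint supports, such that
\begin{gather}
M=\sum_j\Gamma_j(M)^2\,k_j\otimes k_j\qquad\text{for all }M\in\mathcal N,\label{e:nash}\\
k_j\cdot\nabla\psi_j=0,\qquad\int\psi_j=0,\qquad\int\psi_j^2=1.\label{e:psi}
\end{gather}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_6$ be the vectors $\frac12(e_a\pm e_b)$, $a<b$. The matrices $f_i\otimes f_i$ form a
basis of the symmetric matrices, and their sum is $\Id$. Given $M_0\in\mathcal N$, put
$g_i=M_0^{1/2}f_i$. Then the $g_i\otimes g_i$ form a basis with sum $M_0$. Approximating the $g_i$ by
rational vectors and clearing denominators, we find six integer vectors $k$ for which the
$k\otimes k$ form a basis in which all matrices near $M_0$ have positive coordinates. The square
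roots of these coordinates are smooth near $M_0$. Cover $\mathcal N$ by finitely many such
neighbourhoods, and multiply the square roots by subordinate cut-off functions whose squares sum to
$1$ on $\mathcal N$. This gives \eqref{e:nash}.

The closed curves $x_j+\R k_j\subset\T$ are pairwise disjoint for almost every choice of the points
$x_j$, because the image of $\R k_i+\R k_j$ in $\T$ is a null set. Average a nonnegative bump
function, supported very near $x_j$, along the direction $k_j$. This gives nonconstant smooth
functions $h_j$ with disjoint supports and $k_j\cdot\nabla h_j=0$. Take
$\psi_j=\Delta h_j/\|\Delta h_j\|_{L^2}$.
\end{proof}

\section{Subsolutions and proof of the main result}\label{s:main}

\begin{definition}
An \emph{Euler--Reynolds flow} on a compact time interval $I$ is a pair $(v,R)$, consisting of a
smooth vector field and a smooth $3\times3$ matrix field on $\T\times I$, such that for some $p$
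\begin{equation}\label{e:ER}
\partial_tv+\dv(v\otimes v)+\nabla p=-\dv R,\qquad\dv v=0.
\end{equation}
We do not require $R$ to be symmetric. If $R$ is symmetric and positive definite everywhere, we call
$(v,R)$ a \emph{strict subsolution}, and $\int(|v|^2+\tr R)$ its \emph{total energy}.
\end{definition}

The first proposition provides a subsolution near any given datum.

\begin{proposition}\label{p:sub}
Let $f\in L^2(\T;\R^3)$ be divergence-free, and let $\eps,L>0$. There is a strict subsolution
$(\tilde v,\tilde R)$ on $[0,L]$ with strictly decreasing total energy such that, at $t=0$,
\begin{equation}\label{e:close}
\|\tilde v(t)-f\|_{L^2}<\eps,\qquad\int\tr\tilde R(t)<\eps^2.
\end{equation}
\end{proposition}

The second produces a compact family of solutions from a subsolution. Given integers $L\ge1$ and
$0\le m_1<m_2<\cdots$, we call the closed intervals
$[i2^{-m_q},(i+1)2^{-m_q}]\subset[0,L]$, $i\in\Z$, the \emph{cells of generation $q$}. Let $\Sigma$ be
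the set of all maps $\sigma$ which assign a sign $\sigma(I)=\pm1$ to each cell $I$ of each generation.
It is compact in the product topology.

\begin{proposition}\label{p:family}
Let $0<\beta<1/3$ and $\kappa>0$, and let $(\tilde v,\tilde R)$ be a strict subsolution on $[0,L]$,
where $L\ge1$ is an integer. There are integers $0\le m_1<m_2<\cdots$ and $C^\beta$ solutions
$v^\sigma$ of the Euler equations on $[0,L]$, indexed by $\sigma\in\Sigma$, with the following
properties.
\begin{enumerate}
\item[(a)] The map $\sigma\mapsto v^\sigma$ is continuous from $\Sigma$ to $C(\T\times[0,L];\R^3)$.
\item[(b)] For every $\sigma$ and at every time,
\[
\Big|\int\big(|v^\sigma|^2-|\tilde v|^2-\tr\tilde R\big)\Big|\le\kappa,\qquad
\Big|\int\big(|v^\sigma-\tilde v|^2-\tr\tilde R\big)\Big|\le\kappa.
\]
\item[(c)] The field $v^\sigma(t)$ depends only on the signs of the cells that contain $t$.
\item[(d)] If $\sigma$ and $\sigma'$ differ on exactly one cell, with midpoint $t$, then
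$v^\sigma(t)\ne v^{\sigma'}(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f\in L^2$ be divergence-free, let $\eps>0$, and fix an integer $L\ge T+1$. Take
$(\tilde v,\tilde R)$ from Proposition \ref{p:sub} and denote its total energy by $e(t)$. By
continuity, \eqref{e:close} holds on an interval $[0,t_0]$ with $0<t_0<1$. Apply Proposition
\ref{p:family} with
\[
0<\kappa<\min\big\{\eps^2,\ \tfrac12\big(e(0)-e(t_0)\big)\big\}.
\]
By (a), the function $\mathcal E(\sigma,t)=\int|v^\sigma(t)|^2$ is continuous on the compact space
$\Sigma\times[0,L]$. Let $(\sigma_*,t_*)$ be a point where it attains its maximum, and set
\[
v_0=v^{\sigma_*}(t_*).
\]
This is a divergence-free field in $C^\beta$. By (b),
\[
e(t_*)\ge\mathcal E(\sigma_*,t_*)-\kappa\ge\mathcal E(\sigma_*,0)-\kappa\ge e(0)-2\kappa>e(t_0).
\]
Hence $t_*<t_0$. Using (b) again, together with \eqref{e:close},
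\[
\|v_0-f\|_{L^2}\le\|v^{\sigma_*}(t_*)-\tilde v(t_*)\|_{L^2}+\|\tilde v(t_*)-f\|_{L^2}
\le(\eps^2+\kappa)^{1/2}+\eps<3\eps.
\]

It remains to show that $v_0$ is wild. Given $\tau\in(0,T]$, choose pairwise disjoint cells
$I_1,I_2,\dots$ contained in $(t_*,t_*+\tau)$. This is possible because the lengths of the cells tend
to zero. For $P\subset\N$, let $\sigma_P$ be obtained from $\sigma_*$ by reversing the signs of the
cells $I_n$ with $n\in P$, and define
\[
u_P(t)=v^{\sigma_P}(t_*+t),\qquad0\le t\le T.
\]
Each $u_P$ is a $C^\beta$ solution, and $u_P(0)=v_0$ by (c). It is admissible, since
\[
\int|u_P(t)|^2=\mathcal E(\sigma_P,t_*+t)\le\mathcal E(\sigma_*,t_*)=\int|v_0|^2.
\]
Finally, suppose that $n\in P\setminus P'$, and let $t$ be the midpoint of $I_n$. No other $I_k$
contains $t$, so (c) and (d) give
\[
v^{\sigma_P}(t)=v^{\sigma_{\{n\}}}(t)\ne v^{\sigma_*}(t)=v^{\sigma_{P'}}(t).
\]
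Thus the solutions $u_P$, $P\subset\N$, are pairwise distinct on $[0,\tau]$.
\end{proof}

\section{From initial data to strict subsolutions}\label{s:sub}

\begin{proof}[Proof of Proposition \ref{p:sub}]
Let $P_n$ be the $L^2$-orthogonal projection onto the divergence-free trigonometric polynomials with
frequencies in $\{-n,\dots,n\}^3$. The finite-dimensional system
\[
\partial_tu+P_n\dv(u\otimes u)=0,\qquad u(0)=P_nf,
\]
conserves $\int|u|^2$, so it has a global smooth solution.

Let $F_n$ be the product of the Fej\'er kernels in the three variables. It is nonnegative, has
integral one, and has frequencies in $\{-n,\dots,n\}^3$. Consequently $F_n*(g-P_ng)$ is a gradient
for each smooth vector field $g$. It follows that, for any $\mu>0$,
\[
\tilde v=F_n*u,\qquad
\tilde R=F_n*(u\otimes u)-\tilde v\otimes\tilde v+\mu(L+1-t)\Id
\]
solve \eqref{e:ER}. By Jensen's inequality $F_n*(u\otimes u)\ge\tilde v\otimes\tilde v$, so $\tilde R$
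is positive definite on $[0,L]$. The total energy equals $\|P_nf\|_{L^2}^2+3\mu(L+1-t)$, which is
strictly decreasing. Finally, $\tilde v(0)=F_n*f\to f$ in $L^2$ as $n\to\infty$, and
\[
\int\tr\tilde R(0)\le\|f\|_{L^2}^2-\|F_n*f\|_{L^2}^2+3\mu(L+1).
\]
So \eqref{e:close} holds for $n$ large and $\mu$ small.
\end{proof}

\section{Gluing step}\label{s:glue}

For $0<\delta\le1\le V$, we say that an Euler--Reynolds flow $(v,R)$ has \emph{size $(V,\delta)$} if
\[
\|v\|_{1+\alpha}\le V,\qquad\|R\|_\alpha\le\delta.
\]
In this section and the next we write
\begin{equation}\label{e:ell}
\ell=\delta^{1/2}/V,\qquad\text{so that}\quad\ell\le1\quad\text{and}\quad\delta=V^2\ell^2.
\end{equation}

Let $(v,R)$ have size $(V,\delta)$ on $I=[t^-,t^+]$, where $c/(2V)\le|I|\le c/V$. Let $u^-$ and $u^+$
be the smooth Euler solutions with
\[
u^\pm(t^\pm)=v(t^\pm)*\phi_\ell.
\]
Convolution with $\phi_\ell$ does not increase the $C^{1+\alpha}$ norm. Hence, by Proposition
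\ref{p:local} and \eqref{e:moll}, both solutions exist on $I$ and satisfy
\begin{equation}\label{e:upm}
\|u^\pm\|_{N+1+\alpha}\lesssim V\ell^{-N},\qquad N=0,1,2.
\end{equation}

\begin{proposition}[Gluing]\label{p:glue}
In this setting there is an Euler--Reynolds flow $(\bar v,\bar R)$ on $I$, with $\bar R$ symmetric,
which equals $(u^-,0)$ on the first third of $I$ and $(u^+,0)$ on the last third. It depends on
$(v,R)$ only through $v(t^-)$ and $v(t^+)$, and for $N=0,1,2$ it satisfies
\begin{alignat}{2}
\|\bar v-v\|_0&\lesssim\delta^{1/2},&\qquad
\|\bar v\|_{N+1+\alpha}&\lesssim V\ell^{-N},\label{e:gluev}\\
\|\bar R\|_{N+\alpha}&\lesssim\delta\ell^{-N},&\qquad
\|(\partial_t+\bar v\cdot\nabla)\bar R\|_\alpha&\lesssim\delta V.\label{e:glueR}
\end{alignat}
\end{proposition}

The proof uses the following stability estimate twice.

\begin{lemma}\label{l:stab}
Let $(v,R)$ be an Euler--Reynolds flow and $u$ a smooth Euler solution, with
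$\|u\|_{1+\alpha}+\|v\|_{1+\alpha}\lesssim V$, and suppose that $d=v-u$ has mean zero. Put
$Y=\nabla\Delta^{-1}d$ and $D_t=\partial_t+u\cdot\nabla$. Then at each fixed time
\begin{equation}\label{e:stab}
\|D_tY\|_\alpha\lesssim V\|Y\|_\alpha+\|R\|_\alpha.
\end{equation}
If $R=0$, then also $\|D_td\|_\alpha\lesssim V\|d\|_\alpha$.
\end{lemma}

\begin{proof}
Let $\pi$ be the difference of the pressures, normalized to have mean zero. Subtracting the
equations, taking the divergence, and using $\dv(u\cdot\nabla d)=\dv(d\cdot\nabla u)$, we find
\[
D_td=-d\cdot\nabla v-\nabla\pi-\dv R,\qquad
-\Delta\pi=\dv\big(d\cdot\nabla(u+v)+\dv R\big).
\]
When $R=0$, the bound for $D_td$ follows from \eqref{e:schauder}.

In general, $d=\curl z$ with $z=-\curl\Delta^{-1}d$, and the components of $z$ are differences of
entries of $Y$. By \eqref{e:id1},
\[
D_td=-\dv H,\qquad H=z\times\nabla v+R+\pi\,\Id,\qquad
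\pi=-\Delta^{-1}\dv\dv\big(z\times\nabla(u+v)+R\big).
\]
Hence $\|H\|_\alpha\lesssim V\|Y\|_\alpha+\|R\|_\alpha$. Now let $\varphi=\Delta^{-1}d_i$, so that
$\nabla\varphi$ is the $i$-th row of $Y$, and let $H_i$ be the $i$-th row of $H$. Since $\dv u=0$,
direct differentiation gives
\[
D_t\nabla\varphi=\nabla D_t\varphi-(\nabla u)^T\nabla\varphi,\qquad
\Delta D_t\varphi=D_t\Delta\varphi+\dv\big((\nabla u+(\nabla u)^T)\nabla\varphi\big).
\]
As $D_t\Delta\varphi=D_td_i=-\dv H_i$, we conclude that
\[
D_t\nabla\varphi=\nabla\Delta^{-1}\dv\big((\nabla u+(\nabla u)^T)\nabla\varphi-H_i\big)
-(\nabla u)^T\nabla\varphi,
\]
and \eqref{e:stab} follows from \eqref{e:schauder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:glue}]
\emph{Step 1 -- The exact solutions stay close to $v$.}
The means of $v$ and $u^\pm$ are constant in time and agree at $t^\pm$, so $v-u^\pm$ has mean zero.
Put $Y^\pm=\nabla\Delta^{-1}(v-u^\pm)$. At time $t^\pm$ we have $Y^\pm=y-y*\phi_\ell$, where
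$y=\nabla\Delta^{-1}v(t^\pm)$ satisfies $\|y\|_{2+\alpha}\lesssim V$. Thus
$\|Y^\pm(t^\pm)\|_\alpha\lesssim V\ell^2$ by \eqref{e:moll}. Lemma \ref{l:stab}, \eqref{e:transport}
and Gr\"onwall's inequality now give, on all of $I$,
\[
\|Y^\pm\|_\alpha\lesssim V\ell^2+\delta|I|\lesssim V\ell^2.
\]
On the other hand, $\|Y^\pm\|_{2+\alpha}\lesssim\|v-u^\pm\|_{1+\alpha}\lesssim V$. Interpolating by
\eqref{e:interp}, we get $\|Y^\pm\|_{1+\alpha}\lesssim V\ell$. Since $v-u^\pm=\dv Y^\pm$,
\begin{equation}\label{e:vu}
\|v-u^\pm\|_\alpha\lesssim V\ell=\delta^{1/2}.
\end{equation}
Set $d=u^+-u^-$ and $Y=\nabla\Delta^{-1}d=Y^--Y^+$. The bounds just proved and \eqref{e:upm} yield
\begin{equation}\label{e:dY}
\|Y\|_{N+\alpha}\lesssim V\ell^{2-N},\qquad\|d\|_{N+\alpha}\lesssim V\ell^{1-N},\qquad N=0,1,2.
\end{equation}

\emph{Step 2 -- The glued flow.}
By rescaling a fixed function, take a smooth $\chi\colon I\to[0,1]$ which equals $0$ on the first
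third of $I$ and $1$ on the last third, with $|\chi'|\lesssim V$ and $|\chi''|\lesssim V^2$. Define
\[
\bar v=(1-\chi)u^-+\chi u^+,\qquad
\bar R=-\chi'\,(Y+Y^T)+\chi(1-\chi)\,d\otimes d.
\]
If $p^\pm$ are the pressures of $u^\pm$ and $\bar p=(1-\chi)p^-+\chi p^+$, then
\[
\partial_t\bar v+\dv(\bar v\otimes\bar v)+\nabla\bar p
=\chi'd-\chi(1-\chi)\dv(d\otimes d)=-\dv\bar R,
\]
because $\dv Y=d$ and $\dv Y^T=\nabla\Delta^{-1}\dv d=0$.

\emph{Step 3 -- Estimates.}
The bounds \eqref{e:gluev} follow from \eqref{e:vu} and \eqref{e:upm}. The first bound in
\eqref{e:glueR} follows from \eqref{e:dY} and $V^2\ell^2=\delta$. For the second, write
\[
\bar D_t=\partial_t+\bar v\cdot\nabla=(\partial_t+u^-\cdot\nabla)+\chi\,d\cdot\nabla.
\]
Lemma \ref{l:stab}, applied to the flow $(u^+,0)$ and the solution $u^-$, and \eqref{e:dY} give
\[
\|\bar D_tY\|_\alpha\lesssim V\|Y\|_\alpha+\|d\|_\alpha\|Y\|_{1+\alpha}\lesssim V^2\ell^2,\qquad
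\|\bar D_td\|_\alpha\lesssim V\|d\|_\alpha+\|d\|_\alpha\|d\|_{1+\alpha}\lesssim V^2\ell.
\]
Each term of $\bar D_t\bar R$ therefore has $C^\alpha$ norm $\lesssim V^3\ell^2=\delta V$.
\end{proof}

\section{Perturbation step}\label{s:pert}

The following proposition serves both to start the iteration and to continue it. In this section
implicit constants may also depend on $K$.

\begin{proposition}[Perturbation]\label{p:pert}
Let $K\ge1$ and $0<\delta\le1\le V$, define $\ell$ by \eqref{e:ell}, and let $I$ be a compact
interval with $|I|\le K/V$. On $\T\times I$, let $v$ be a smooth divergence-free field and $S$ a
smooth symmetric matrix field with $S\ge K^{-1}\Id$. Let $\eta\in C^\infty(I)$ and put
$D_t=\partial_t+v\cdot\nabla$. Suppose that, for $N=0,1,2$,
\begin{equation}\label{e:hyp}
\begin{aligned}
\|v\|_{N+1+\alpha}&\le KV\ell^{-N},&\qquad\|S\|_{N+\alpha}&\le K\ell^{-N},\\
\|D_tS\|_\alpha&\le KV,&\qquad|\eta|+V^{-1}|\eta'|&\le K\delta^{1/2}.
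\end{aligned}
\end{equation}
Then for each integer $\lambda\ge\ell^{-1}$ there are a smooth divergence-free field $w$ and a smooth
matrix field $E$, both vanishing for $t\notin\supp\eta$, such that
\begin{gather}
\partial_tw+\dv(v\otimes w+w\otimes v+w\otimes w)=\dv(\eta^2S+E),\label{e:weq}\\
\|w\|_0\lesssim\delta^{1/2},\qquad\|w\|_{1+\alpha}\lesssim\delta^{1/2}\lambda^{1+\alpha},\qquad
\|E\|_\alpha\lesssim\delta^{1/2}V\lambda^{2\alpha-1},\label{e:west}
\end{gather}
and, at each time,
\begin{equation}\label{e:wen}
\Big|\int v\cdot w\Big|+\Big|\int\big(|w|^2-\eta^2\tr S\big)\Big|\lesssim\delta^{1/2}V\lambda^{-1}.
\end{equation}
For fixed $K$ and $\alpha$, the fields $w$ and $E$ are determined by $I,v,S,\eta,\lambda$. Replacing
$\eta$ by $-\eta$ replaces $w$ by $-w$.
\end{proposition}

\begin{proof}
\emph{Step 1 -- Phase and amplitudes.}
Let $\Phi$ solve $D_t\Phi=0$, with $\Phi(x)=x$ at the left endpoint of $I$. Then $\Phi-x$ is periodic,
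$\det\nabla\Phi=1$, and
\begin{equation}\label{e:DPhi}
D_t\nabla\Phi=-\nabla\Phi\,\nabla v.
\end{equation}
Differentiating $N\le2$ times in space, we obtain at each fixed time
\[
\|D_t\nabla^{N+1}\Phi\|_\alpha\lesssim V\sum_{n=0}^N\ell^{-n}\|\nabla\Phi\|_{N-n+\alpha}.
\]
By \eqref{e:transport}, Gr\"onwall's inequality and induction on $N$,
\begin{equation}\label{e:Phi}
\|\nabla\Phi\|_{N+\alpha}+\|(\nabla\Phi)^{-1}\|_{N+\alpha}\lesssim\ell^{-N},\qquad N=0,1,2.
\end{equation}
The bound for the inverse holds because its entries are cofactors of $\nabla\Phi$.

It follows that $M=\nabla\Phi\,S\,(\nabla\Phi)^T$ takes values in a compact set $\mathcal N$ of
positive definite matrices which depends only on $K$ and $\alpha$. Fix $k_j,\Gamma_j,\psi_j$ as in
Lemma \ref{l:mikado} for this set, and define
\[
a_j=\eta\,\Gamma_j(M),\qquad\xi_j=(\nabla\Phi)^{-1}k_j.
\]
By \eqref{e:nash},
\begin{equation}\label{e:decomp}
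\sum_ja_j^2\,\xi_j\otimes\xi_j=\eta^2S.
\end{equation}
From \eqref{e:hyp}, \eqref{e:DPhi} and \eqref{e:Phi} we have $\|M\|_{N+\alpha}\lesssim\ell^{-N}$ and
$\|D_tM\|_\alpha\lesssim V$. Hence, for $N=0,1,2$,
\begin{equation}\label{e:amp}
\|a_j\|_{N+\alpha}\lesssim\delta^{1/2}\ell^{-N},\qquad
\|D_ta_j\|_\alpha\lesssim\delta^{1/2}V,\qquad\|\xi_j\|_{N+\alpha}\lesssim\ell^{-N}.
\end{equation}

\emph{Step 2 -- The perturbation.}
By \eqref{e:psi}, the fields $\psi_jk_j$ and $(\psi_j^2-1)k_j$ are divergence-free and have mean zero.
Write them as $\curl U_j$ and $\curl W_j$ respectively, with $U_j,W_j$ smooth and periodic, and put
\[
A_j=\lambda^{-1}(\nabla\Phi)^TU_j(\lambda\Phi),\qquad B_j=\lambda^{-1}(\nabla\Phi)^TW_j(\lambda\Phi).
\]
These fields are periodic because $\lambda$ is an integer. By \eqref{e:id3} and \eqref{e:DPhi},
\begin{equation}\label{e:AB}
\curl A_j=\psi_j(\lambda\Phi)\,\xi_j,\qquad
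\curl B_j=\big(\psi_j^2(\lambda\Phi)-1\big)\xi_j,\qquad
D_tA_j+(\nabla v)^TA_j=0.
\end{equation}
Define
\[
A=\sum_ja_jA_j,\qquad w=\curl A=w_o+w_c,
\]
where
\[
w_o=\sum_ja_j\psi_j(\lambda\Phi)\,\xi_j,\qquad w_c=\sum_j\nabla a_j\times A_j.
\]
Clearly $w$ is divergence-free and linear in $\eta$.

\emph{Step 3 -- The error.}
Let $G=\sum_j(D_ta_j)A_j$. By \eqref{e:AB}, $G=D_tA+(\nabla v)^TA$. So \eqref{e:id2} and
\eqref{e:id1} give
\begin{align*}
\partial_tw+\dv(v\otimes w+w\otimes v)&=D_tw+w\cdot\nabla v=\curl G+2\,w\cdot\nabla v\\
&=\dv(G\times\Id+2A\times\nabla v).
\end{align*}
The $\psi_j$ have disjoint supports, so \eqref{e:decomp} and \eqref{e:AB} imply
\begin{equation}\label{e:osc}
w_o\otimes w_o-\eta^2S=\sum_j(a_j^2\xi_j)\otimes\curl B_j.
\end{equation}
By \eqref{e:id1}, the divergence of the $j$-th term is
$(\curl B_j)\cdot\nabla(a_j^2\xi_j)=\dv\big(B_j\times\nabla(a_j^2\xi_j)\big)$. Since
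$w\otimes w-w_o\otimes w_o=w_o\otimes w_c+w_c\otimes w$, equation \eqref{e:weq} holds with
\begin{equation}\label{e:E}
E=G\times\Id+2A\times\nabla v+\sum_jB_j\times\nabla(a_j^2\xi_j)+w_o\otimes w_c+w_c\otimes w.
\end{equation}

\emph{Step 4 -- Estimates.}
For a fixed smooth periodic function $g$, \eqref{e:interp} gives
$\|g(\lambda\Phi)\|_\alpha\lesssim\lambda^\alpha$. The chain rule, \eqref{e:Phi} and
$\ell^{-1}\le\lambda$ then give $\|g(\lambda\Phi)\|_{N+\alpha}\lesssim\lambda^{N+\alpha}$ for $N\le2$.
Therefore
\[
\|A_j\|_0+\|B_j\|_0\lesssim\lambda^{-1},\qquad
\|A_j\|_{N+\alpha}+\|B_j\|_{N+\alpha}\lesssim\lambda^{N-1+\alpha},\qquad N=0,1,2.
\]
Combine this with \eqref{e:amp}, and recall that $\delta^{1/2}\ell^{-1}=V$. We obtain
$\|A\|_{N+\alpha}\lesssim\delta^{1/2}\lambda^{N-1+\alpha}$ for $N\le2$ and, for $r\in\{0,\alpha\}$,
\[
\|w_o\|_r\lesssim\delta^{1/2}\lambda^r,\qquad
\|w_c\|_r\lesssim V\lambda^{r-1}\le\delta^{1/2}\lambda^r,\qquad
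\|\nabla(a_j^2\xi_j)\|_r\lesssim\delta\ell^{-1}=\delta^{1/2}V.
\]
The two bounds for $w$ in \eqref{e:west} follow. The first three terms of \eqref{e:E} have $C^\alpha$
norm $\lesssim\delta^{1/2}V\lambda^{\alpha-1}$, and the last two have $C^\alpha$ norm
$\lesssim\delta^{1/2}V\lambda^{2\alpha-1}$. This proves \eqref{e:west}.

Finally, we take the trace in \eqref{e:osc} and integrate by parts to find
\[
\int\big(|w|^2-\eta^2\tr S\big)=\sum_j\int B_j\cdot\curl(a_j^2\xi_j)+\int w_c\cdot(w_o+w),
\qquad\int v\cdot w=\int A\cdot\curl v.
\]
By the supremum bounds above, each integral on the right is $\lesssim\delta^{1/2}V\lambda^{-1}$ in
absolute value. This is \eqref{e:wen}.
\end{proof}

\section{From strict subsolutions to solutions}\label{s:iter}

Up to small powers of $\lambda$, gluing followed by perturbation turns a flow of size $(V,\delta)$
into one of size $(\delta^{1/2}\lambda,\ \delta^{1/2}V/\lambda)$. The product $V\delta$ is thus almost
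conserved, and we can keep $V$ close to $\delta^{-1}$. Increments of amplitude $\delta^{1/2}$ and
gradient $\delta^{-1}$ correspond to the exponent $1/3$. We now give the details.

\begin{proof}[Proof of Proposition \ref{p:family}]
\emph{Step 1 -- Parameters.}
Since $\beta<1/3$, we can fix $b>1$ with
\begin{equation}\label{e:b}
\tfrac12(1-\beta)-\beta b^2>0.
\end{equation}
Since $(b-1)^2>0$, we can fix $s$ with $2b-\frac12<s<b^2+\frac12$. Then we fix $\alpha>0$ so small
that
\begin{equation}\label{e:alpha}
s(1+\alpha)<b^2+\tfrac12,\qquad s(1-2\alpha)>2b-\tfrac12,\qquad1+\alpha<b(1-3\alpha).
\end{equation}
For a small $\delta_1>0$, to be chosen last, and for $q\ge1$, put
\[
\delta_{q+1}=\delta_q^{\,b},\qquad V_q=\delta_q^{-b},\qquad
\ell_q=\delta_q^{1/2}/V_q,\qquad\lambda_q=\lceil\delta_q^{-s}\rceil.
\]
We have $\lambda_q\ge\ell_q^{-1}$ because $s>b+\frac12$. By the first two inequalities in
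\eqref{e:alpha}, for any given constant $C$ we may take $\delta_1$ so small that, for all $q$,
\begin{equation}\label{e:param}
C\delta_q^{1/2}\lambda_q^{1+\alpha}\le V_{q+1},\qquad
C\delta_q^{1/2}V_q\lambda_q^{2\alpha-1}\le\delta_{q+1},\qquad C\delta_{q+1}\le\delta_q.
\end{equation}
We use this with a large $C\ge2$ depending only on $\alpha$. Define $m_q$ by
$c/(2V_q)<2^{-m_q}\le c/V_q$. Since $V_{q+1}\ge2V_q$, we have $0\le m_1<m_2<\cdots$. This determines
the cells.

\emph{Step 2 -- The first approximation.}
Apply Proposition \ref{p:pert} on $I=[0,L]$ with
\[
v=\tilde v,\qquad S=\tilde R,\qquad\eta=1,\qquad V=\delta=\ell=1,\qquad
\lambda=\big\lceil\delta_1^{-1/(1-3\alpha)}\big\rceil.
\]
Its hypotheses hold for some $K$ depending on $L$, $\alpha$ and the subsolution. By \eqref{e:weq},
$(v_1,R_1)=(\tilde v+w,-E)$ is an Euler--Reynolds flow. With a constant $\tilde C$ independent of
$\delta_1$,
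\[
\|v_1\|_0\le\tilde C,\qquad\|v_1\|_{1+\alpha}\le\tilde C\lambda^{1+\alpha},\qquad
\|R_1\|_\alpha\le\tilde C\lambda^{2\alpha-1}\le\tilde C\lambda^{-\alpha}\delta_1.
\]
By the last inequality in \eqref{e:alpha}, $(v_1,R_1)$ has size $(V_1,\delta_1)$ when $\delta_1$ is
small. Moreover, \eqref{e:wen} gives at every time
\begin{equation}\label{e:first}
\Big|\int\big(|v_1|^2-|\tilde v|^2-\tr\tilde R\big)\Big|
+\Big|\int\big(|v_1-\tilde v|^2-\tr\tilde R\big)\Big|\le\tilde C\lambda^{-1}.
\end{equation}

\emph{Step 3 -- The inductive step.}
Fix $\sigma\in\Sigma$, and suppose that $(v_q,R_q)$ is an Euler--Reynolds flow of size
$(V_q,\delta_q)$ on $[0,L]$. We define $(v_{q+1},R_{q+1})$ separately on each cell $I=[t^-,t^+]$ of
generation $q$.

Let $(\bar v,\bar R)$ be given by Proposition \ref{p:glue} on $I$. By \eqref{e:glueR} there is
$K_0=K_0(\alpha)\ge1$ such that $\bar R$ has operator norm at most $\frac12K_0\delta_q$ everywhere.
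Fix once and for all $\theta\in C_c^\infty((0,1))$ with $\theta=1$ on $[\frac13,\frac23]$, and set
\[
S=\Id+\frac{\bar R}{K_0\delta_q},\qquad
\eta(t)=\sigma(I)\,(K_0\delta_q)^{1/2}\,\theta\Big(\frac{t-t^-}{|I|}\Big).
\]
Then $S\ge\frac12\Id$. Since $\bar R$ vanishes outside the middle third of $I$, we have
$\eta^2S=\eta^2\Id+\bar R$, and so $\dv(\eta^2S)=\dv\bar R$. By \eqref{e:gluev} and \eqref{e:glueR},
the triple $\bar v,S,\eta$ satisfies the hypotheses of Proposition \ref{p:pert} with
$(V,\delta)=(V_q,\delta_q)$ and a constant $K$ depending only on $\alpha$. Apply that proposition with
$\lambda=\lambda_q$, and put
\[
v_{q+1}=\bar v+w,\qquad R_{q+1}=-E\qquad\text{on }I.
\]
By \eqref{e:weq} this is an Euler--Reynolds flow on $I$. Near $t^\pm$ it equals $(u^\pm,0)$. Thus, on
both sides of a common endpoint $t$ of two cells, $v_{q+1}$ is the unique smooth Euler solution which
takes the value $v_q(t)*\phi_{\ell_q}$ at time $t$. The pieces therefore form a smooth
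Euler--Reynolds flow on $[0,L]$.

Note that $V_q\le\delta_q^{1/2}\lambda_q$. Hence \eqref{e:gluev}, \eqref{e:west} and \eqref{e:param}
show that $(v_{q+1},R_{q+1})$ has size $(V_{q+1},\delta_{q+1})$, and that
\begin{equation}\label{e:incr}
\|v_{q+1}-v_q\|_0\lesssim\delta_q^{1/2}.
\end{equation}
At the midpoint of $I$ we have $\eta^2\tr S\ge\frac32\delta_q$. There \eqref{e:wen} and
\eqref{e:param} give
\begin{equation}\label{e:lower}
\int|w|^2\ge\tfrac32\delta_q-\delta_{q+1}\ge\delta_q.
\end{equation}

\emph{Step 4 -- Convergence.}
Write $v_q^\sigma$ for the sequence just constructed. By \eqref{e:incr} it converges uniformly to a
continuous field $v^\sigma$, and
\begin{equation}\label{e:tail}
\|v^\sigma-v_q^\sigma\|_0\lesssim\delta_q^{1/2}\qquad\text{uniformly in }\sigma.
\end{equation}
Since $R_q\to0$ uniformly, we can test \eqref{e:ER} against divergence-free fields and pass to the
limit. So $v^\sigma$ solves the Euler equations in the sense of distributions. Interpolating between
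\eqref{e:incr} and $\|v_{q+1}-v_q\|_1\le2V_{q+1}=2\delta_q^{-b^2}$ gives
\[
\|v_{q+1}-v_q\|_\beta\lesssim\delta_q^{(1-\beta)/2-\beta b^2}.
\]
This is summable by \eqref{e:b}. Hence $v^\sigma$ is a $C^\beta$ solution.

\emph{Step 5 -- Properties (a)--(d).}
The field $v_q^\sigma$ depends only on the signs of the finitely many cells of generation less than
$q$, so it is a continuous function of $\sigma$. Together with \eqref{e:tail}, this proves (a).

Property (b) follows, for $\delta_1$ small enough, from \eqref{e:first}, the bound
$\|v_1\|_0\le\tilde C$, and \eqref{e:tail} with $q=1$.

On a cell $I$ of generation $q$, the field $v_{q+1}^\sigma$ is determined by $\sigma(I)$ and by the
restriction of $v_q^\sigma$ to $I$. The cells are nested and $v_1$ does not depend on $\sigma$. By
induction, the restriction of $v_{q+1}^\sigma$ to $I$ depends only on the signs of the cells that
contain $I$. Taking a cell $I\ni t$ in each generation and letting $q\to\infty$ proves (c).

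Finally, let $\sigma$ and $\sigma'$ differ only on a cell $I$ of generation $q$, with midpoint $t$.
Then $v_q^\sigma=v_q^{\sigma'}$. On $I$ the two constructions therefore have the same $\bar v$ and
$S$ and opposite $\eta$, so $v_{q+1}^\sigma-v_{q+1}^{\sigma'}=2w$ there. By \eqref{e:lower} and
\eqref{e:tail}, for some $C'$ depending only on $\alpha$,
\[
\|v^\sigma(t)-v^{\sigma'}(t)\|_{L^2}\ge2\delta_q^{1/2}-C'\delta_{q+1}^{1/2},
\]
and the right-hand side is positive by \eqref{e:param}. This proves (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} Y.~Brenier, C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
\emph{Weak-strong uniqueness for measure-valued solutions},
Comm. Math. Phys. \textbf{305} (2011), 351--361.

\bibitem{BDSV} T.~Buckmaster, C.~De Lellis, L.~Sz\'ekelyhidi Jr. and V.~Vicol,
\emph{Onsager's conjecture for admissible weak solutions},
Comm. Pure Appl. Math. \textbf{72} (2019), 229--274.

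\bibitem{CVY} R.~M.~Chen, A.~F.~Vasseur and C.~Yu,
\emph{Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics},
Adv. Math. \textbf{393} (2021), 108057.

\bibitem{CZZ} A.~Cheskidov, Z.~Zeng and D.~Zhang,
\emph{Admissible solutions of the Euler equations}, arXiv:2610.22491 (2026).

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi,
\emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation},
Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{Dan} S.~Daneri,
\emph{Cauchy problem for dissipative H\"older solutions to the incompressible Euler equations},
Comm. Math. Phys. \textbf{329} (2014), 745--786.

\bibitem{DRS} S.~Daneri, E.~Runa and L.~Sz\'ekelyhidi Jr.,
\emph{Non-uniqueness for the Euler equations up to Onsager's critical exponent},
Ann. PDE \textbf{7} (2021); arXiv:2004.00391.

\bibitem{DanSz} S.~Daneri and L.~Sz\'ekelyhidi Jr.,
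\emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations},
Arch. Ration. Mech. Anal. \textbf{224} (2017), 471--514.

\bibitem{DS10} C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
\emph{On admissibility criteria for weak solutions of the Euler equations},
Arch. Ration. Mech. Anal. \textbf{195} (2010), 225--260.

\bibitem{DS13} C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
\emph{Dissipative continuous Euler flows}, Invent. Math. \textbf{193} (2013), 377--407.

\bibitem{DW} J.~Demmel and E.~Wiedemann,
\emph{Global existence of admissible weak solutions for the incompressible Euler equations},
arXiv:2612.15427 (2026).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Ise} P.~Isett,
\emph{A proof of Onsager's conjecture}, Ann. of Math. (2) \textbf{188} (2018), 871--963.

\bibitem{Ise2} P.~Isett,
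\emph{Nonuniqueness and existence of continuous, globally dissipative Euler flows},
Arch. Ration. Mech. Anal. \textbf{244} (2022); arXiv:1710.11186.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi,
\emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{Nash} J.~Nash,
\emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{SzW} L.~Sz\'ekelyhidi Jr. and E.~Wiedemann,
\emph{Young measures generated by ideal incompressible fluid flows},
Arch. Ration. Mech. Anal. \textbf{206} (2012), 333--366.

\end{thebibliography}

\end{document}
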